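\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[centering,includeheadfoot,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\D{\,\mathrm{d}}
\newcommand\Mor{\mathcal{M}}
\newcommand\Cpar[1]{C^{#1}_{\mathrm{par}}}
\newcommand\Tmax{T_{\mathrm{max}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{ass}{Assumptions}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}

\title[Poroviscoelastic flows with discontinuous porosities]{A short proof of well-posedness for poroviscoelastic flows with discontinuous porosities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the well-posedness theorem of Bachmayr, Boisser\'ee and Kreusser for poroviscoelastic flows with piecewise H\"older continuous porosities. Existence, uniqueness and continuation follow from a single contraction in the maximum norm, which applies to every bounded, uniformly positive initial porosity in any dimension. The interfaces enter only afterwards, through linear regularity theory. The same estimates also settle the viscous limit in all dimensions.
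\end{abstract}

\maketitle

\section{Introduction}

A fluid-filled rock compacts or dilates in response to pressure, and the resulting change in porosity acts back on the flow. This feedback produces the porosity waves seen in models of magma ascent \cite{McKenzie} and of compaction in viscoelastic rock \cite{CP}. Bachmayr, Boisser\'ee and Kreusser \cite{BBK} bring several models of this kind into the common form
\begin{equation}\label{eq:model}
\begin{aligned}
 \partial_t\varphi&=-\beta(\varphi)\kappa(u)-Q\partial_t u,\\
 Q\partial_t u&=\nabla\cdot\alpha(\varphi)\bigl(\nabla u+\zeta(\varphi)\bigr)-\beta(\varphi)\kappa(u).
\end{aligned}
\end{equation}
Here $u$ is the effective pressure, $\varphi$ is the porosity or a logarithmic transform of it, and $Q>0$ is a constant. For the viscous limit $Q=0$ with regular data, well-posedness goes back to \cite{SSW,ASWY}.

Where two materials meet, the initial porosity jumps, and so does the diffusion coefficient $\alpha(\varphi)$. The main result of \cite{BBK}, Theorem 4.6 there, gives local well-posedness of \eqref{eq:model} and a blow-up alternative for data that are piecewise H\"older regular between $C^{1,\mu}$ interfaces. It is proved by a contraction in piecewise H\"older norms. That argument needs an existence theory for the semilinear pressure equation, Fr\'echet differentiability of its solution with respect to $\varphi$, and theorems on superposition operators in H\"older spaces. It also relies throughout on the transmission estimates of \cite{DX}. The later work \cite{BB} contracts in an $L^2$-based norm instead, but assumes a uniform bound on $\nabla u$, for which it refers back to \cite[Thm.~4.6]{BBK}.

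The difficulty appears when two pressure equations are subtracted. The difference is driven by $\nabla\cdot((\alpha(\varphi_1)-\alpha(\varphi_2))\nabla u_2)$, a term of leading order. Both of these works control it by pointwise bounds on $\nabla u_2$, and such bounds require regular interfaces.

\subsection{Novel contributions}

No pointwise bound on the gradient is needed. For measurable coefficients, the De Giorgi--Nash estimate bounds $\nabla u$ in a Morrey norm. This bound survives multiplication by bounded functions. It also controls the maximum of the solution driven by the product, with a factor that is small on short time intervals. Once the nonlinearities are truncated, Picard iteration therefore contracts in a weighted $L^\infty$-norm on every time interval. This gives existence, uniqueness, stability and a blow-up criterion for any bounded, uniformly positive $\varphi_0$, without linearisation and without restarting the solution.

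What remains of \cite[Thm.~4.6]{BBK} is the regularity of a solution that is already known to exist. We obtain it from Gr\"onwall's inequality and the linear Schauder estimate for a flat interface \cite{Dong}. No result of \cite{BBK} is used. The hypotheses are also weaker: $\alpha$ and $\zeta$ need only be locally Lipschitz, and the H\"older exponent may be any $\gamma<1$ with $\gamma\le\mu$, in place of $\gamma\le\mu/(1+\mu)$. For $Q=0$ we obtain well-posedness with bounded data in all dimensions. In \cite{BBK} this is shown for $d\le2$, and uniqueness with discontinuous data is left open for $d\ge3$.

Two points in the printed statement of \cite[Thm.~4.6]{BBK} need care. First, the regularity asserted for $u$ at $t=0$ is false unless the data are compatible (Remark~\ref{rem:compat}). We prove it under the necessary conditions, and the other assertions also when the initial flux is incompatible. Second, blow-up is established in \cite{BBK}, and here, in the sense of an upper limit (Remark~\ref{rem:lim}).

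The use of Morrey spaces for rough coefficients is not new. Closest in method are Griepentrog's maximal regularity theory \cite{Gri} and its application to nonsmooth quasilinear problems by Griepentrog and Recke \cite{GR}; see also \cite{Auscher} for bounded perturbations of elliptic operators. Lemma~\ref{lem:morrey} is a weak form of such estimates, which we prove directly by a standard dyadic splitting. The weighted norm is Bielecki's \cite{Bielecki}. The flattening in Lemma~\ref{lem:schauder}, and the idea that a component of the flux needs regularity only in its own direction, appear in \cite[Rems.~2.4, 2.5]{Dong}.

\subsection{Outline}

Section~\ref{sec:model} fixes the assumptions and the notion of solution. Section~\ref{sec:full} treats the viscoelastic model, first for bounded porosities in Theorem~\ref{th:bounded} and then for piecewise H\"older porosities in Theorem~\ref{th:main}, the main result. Section~\ref{sec:viscous} is a supplement on the viscous limit.

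\subsection{Notation}

We write $\Omega_T=(0,T)\times\Omega$ and $W(T)=L^2(0,T;W^{1,2}_0(\Omega))\cap W^{1,2}(0,T;W^{-1,2}(\Omega))$. The norm $\|f\|_\infty$ is taken over the whole domain of $f$, and $\|f\|_{\infty,t}$ is the norm in $L^\infty(\Omega_t)$, read as zero for $t\le0$. For $z=(t,x)$ we set $Z_r(z)=(t-r^2,t]\times B_r(x)$. The parabolic distance is $|x-x'|+|t-t'|^{1/2}$. For $0<\nu<1$, the norm of $f$ in $\Cpar{0,\nu}$ is the sum of $\sup|f|$, the $\nu$-H\"older seminorm in $x$ and the $\frac\nu2$-H\"older seminorm in $t$. Its norm in $\Cpar{1,\nu}$ is the sum of $\sup|f|$, the $\Cpar{0,\nu}$-norm of $\nabla f$ and the $\frac{1+\nu}2$-H\"older seminorm of $f$ in $t$.

\section{Description of the model}\label{sec:model}

\subsection{Mild and weak formulation}

The following conditions are in force throughout. They are implied by those of \cite{BBK}, where $\kappa(v)=v/\sigma(v)$.

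\begin{ass}\label{ass:coeff}
The set $\Omega\subset\R^d$, $d\ge1$, is a bounded Lipschitz domain. The functions $\alpha>0$, $\beta\ge0$ and the $\R^d$-valued function $\zeta$ are locally Lipschitz on $(0,\infty)$. The function $\kappa$ is Lipschitz and nondecreasing on $\R$, with $\kappa(0)=0$.
\end{ass}

Let $\varphi_0,u_0\in L^\infty(\Omega)$. A \emph{solution} on $[0,T]$ is a pair $(\varphi,u)\in L^\infty(\Omega_T)\times W(T)$ with $\operatorname{ess\,inf}\varphi>0$, $u(0)=u_0$ and
\begin{subequations}\label{eq:system}
\begin{align}
 \varphi(t)&=\varphi_0+Qu_0-Qu(t)-\int_0^t\beta(\varphi)\kappa(u)\D s,\label{eq:phi}\\
 Q\partial_tu&=\nabla\cdot\alpha(\varphi)\bigl(\nabla u+\zeta(\varphi)\bigr)-\beta(\varphi)\kappa(u)\quad\text{in }W^{-1,2}(\Omega)\label{eq:u}
\end{align}
\end{subequations}
for a.e.\ $t$. The fixed point equation $\varphi=\Xi[\varphi]$ of \cite{BBK} is \eqref{eq:phi} with the solution of \eqref{eq:u} inserted, so the two formulations are equivalent.

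The pressure is automatically bounded. Indeed, \eqref{eq:phi} gives $|u(t,x)|\le C+C\int_0^t|u(s,x)|\D s$, where $C$ depends only on $Q$, $\kappa$, the data and upper bounds for $\varphi$ and $\beta(\varphi)$. By Gr\"onwall's inequality,
\begin{equation}\label{eq:ubound}
 \|u\|_{\infty,T}\le Ce^{CT}.
\end{equation}

\subsection{Piecewise smooth data}

The main theorem concerns the following situation.

\begin{ass}\label{ass:pw}
The sets $\Omega^1,\dots,\Omega^M\subset\Omega$ are open and disjoint, with $C^{1,\mu}$-boundaries. Their closures cover $\overline\Omega$, and $\Omega^j\Subset\Omega$ for $j<M$. For some $\gamma\in(0,1)$ with $\gamma\le\mu$ and all $j$, we have $\varphi_0\in C^{0,\gamma}(\overline\Omega{}^j)$ and $u_0\in C^{1,\gamma}(\overline\Omega{}^j)$. Moreover, $\inf\varphi_0>0$, $u_0\in W^{1,2}_0(\Omega)$, and $\beta$ and $\kappa$ are continuously differentiable.
\end{ass}

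Let $\Gamma=\Omega\cap\bigcup_j\partial\Omega^j$. Each $\Omega^j$ has density $\frac12$ at its boundary points. Hence $\Gamma$ is locally a $C^{1,\mu}$ graph that separates exactly two of these sets. Near $\partial\Omega$, the sets $\Omega$ and $\Omega^M$ coincide. For given $T$ and $k\in\{0,1\}$ we put
\[
 |f|_{k+\nu}=\sum_{j=1}^M\|f\|_{\Cpar{k,\nu}([0,T]\times\overline\Omega{}^j)},
\]
and $X^{k+\nu}$ denotes the space of functions for which this norm is finite. We call the data \emph{compatible} if the normal component of $\alpha(\varphi_0)(\nabla u_0+\zeta(\varphi_0))$ does not jump across $\Gamma$.

\begin{rem}\label{rem:compat}
Neither compatibility nor $u_0\in W^{1,2}_0(\Omega)$ is listed in \cite[Thm.~4.6]{BBK}, but both follow from its conclusion $(\varphi,u)\in X^\gamma\times X^{1+\gamma}$. The traces of $u(t)$ agree on $\Gamma$ and vanish on $\partial\Omega$ for a.e.\ $t$, and by continuity also for $t=0$. Thus $u_0\in W^{1,2}_0(\Omega)$. Next, write $\Gamma$ locally as $\{x_d=\omega(x')\}$ and test \eqref{eq:u} with
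\[
 \psi(t,x)\bigl(1-|x_d-\omega(x')|/\delta\bigr)_+,
\]
where $\psi$ is smooth with small support in $\Omega_T$. As $\delta\to0$, all that remains is the integral of $\psi$ against the normal jump of the piecewise continuous flux $\alpha(\varphi)(\nabla u+\zeta(\varphi))$. This jump therefore vanishes for $t>0$, and hence for $t=0$.

Incompatible data are common. An example is $u_0=0$ and constant $\zeta\ne0$, with $\alpha(\varphi_0)$ equal to two different constants inside and outside an inclusion.
\end{rem}

\section{Analysis of the viscoelastic model}\label{sec:full}

\subsection{Parabolic problem}

We begin with the linear problem
\begin{equation}\label{eq:lin}
 \partial_tv-\nabla\cdot(a\nabla v)=\nabla\cdot F+g,\qquad v\in W(T),\quad v(0)=0,
\end{equation}
where $a$ is measurable, $\Lambda^{-1}\le a\le\Lambda$, $F\in L^2(\Omega_T)^d$ and $g\in L^\infty(\Omega_T)$. We call $(F,g)$ the data. The functions $v$, $F$ and $g$ are extended by zero outside $\Omega$ and for $t<0$, so that the equation also holds for negative times.

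The next theorem collects four classical facts: the energy estimate, the maximum principle, the local bound for the subsolution $|v|$, and the De Giorgi--Nash estimate. See \cite[Ch.~III, \S\S2, 4, 7, 8, 10]{LSU} and \cite{Moser}.

\begin{thm}\label{th:classical}
Problem \eqref{eq:lin} has a unique solution. With $C>0$ and $\theta\in(0,1)$ depending only on $\Omega$ and $\Lambda$, and $C_T$ depending also on $T$, the following hold.
\begin{enumerate}
\item $\sup_t\|v(t)\|_{L^2(\Omega)}+\|\nabla v\|_{L^2(\Omega_T)}\le C\bigl(\|F\|_{L^2(\Omega_T)}+\|g\|_{L^2(\Omega_T)}\bigr)$.
\item If $F=0$, then $\|v\|_\infty\le\|v(0)\|_\infty+T\|g\|_\infty$. Here any bounded initial value is allowed.
\item If $z\in\Omega_T$ and $F,g$ vanish on $Z_r(z)$, then $\|v\|_{L^\infty(Z_{r/2}(z))}\le Cr^{-1-d/2}\|v\|_{L^2(Z_r(z))}$.
\item $\|v\|_{\Cpar{0,\theta}(\overline\Omega_T)}\le C_T\bigl(\|F\|_\infty+\|g\|_\infty\bigr)$.
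\end{enumerate}
\end{thm}

With this exponent $\theta$, define the Morrey norm
\[
 \|F\|_\Mor=\sup\bigl\{r^{-d/2-\theta}\|F\|_{L^2(Z_r(z))}\colon z\in(0,T]\times\R^d,\ r>0\bigr\}.
\]
Since $\|F\|_{L^2(Z_r(z))}\le Cr^{d/2}\min\{r,T^{1/2}\}\|F\|_\infty$, we have $\|F\|_\Mor\le CT^{(1-\theta)/2}\|F\|_\infty$.

\begin{lem}\label{lem:morrey}
The solution of \eqref{eq:lin} satisfies
\begin{align}
 \|\nabla v\|_\Mor&\le C_T\bigl(\|F\|_\infty+\|g\|_\infty\bigr),\label{eq:grad}\\
 \|v\|_\infty&\le CT^{\theta/2}\|F\|_\Mor+T\|g\|_\infty,\label{eq:sup}
\end{align}
where $C$ is independent of $T$. In particular, $\|v\|_\infty\le CT^{1/2}\|F\|_\infty+T\|g\|_\infty$.
\end{lem}

\begin{proof}
For \eqref{eq:grad}, assume $\|F\|_\infty+\|g\|_\infty\le1$. Radii $r\ge1$ are covered by Theorem~\ref{th:classical}(i). For $r<1$ and $z=(t,x)$, put $c=v(z)$ if $B_{2r}(x)\subset\Omega$, and $c=0$ otherwise. In both cases $c$ is a value of $v$ on $Z_{2r}(z)$, so $|v-c|\le C_Tr^\theta$ there by Theorem~\ref{th:classical}(iv). Test the equation with $\eta^2(v-c)$, where $\eta$ is a standard cutoff between $Z_r(z)$ and $Z_{2r}(z)$. This gives Caccioppoli's inequality
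\[
 \int_{Z_r(z)}|\nabla v|^2\le C\int_{Z_{2r}(z)}\bigl(r^{-2}|v-c|^2+|F|^2+r^2|g|^2\bigr)\le C_Tr^{d+2\theta}.
\]

For \eqref{eq:sup} we may assume $g=0$, by Theorem~\ref{th:classical}(ii). Fix $z=(t,x)\in\Omega_T$ and $\rho>0$. Write $r_k=2^k\rho$ and $Z^k=Z_{r_k}(z)$. Let $v^0$ be the solution with $F$ restricted to $Z^1$, and for $k\ge1$ let $v^k$ be the solution with $F$ restricted to $Z^{k+1}\setminus Z^k$. Up to time $t$ we have $v=\sum_kv^k$, and the sum is finite. The energy estimate gives $\sup_s\|v^k(s)\|_{L^2(\Omega)}\le Cr_k^{d/2+\theta}\|F\|_\Mor$. Therefore
\[
 \rho^{-1-d/2}\|v^k\|_{L^2(Z^0)}\le Cr_k^{-1-d/2}\|v^k\|_{L^2(Z^k)}\le C\min\bigl\{r_k^\theta,\,T^{1/2}r_k^{\theta-1}\bigr\}\|F\|_\Mor .
\]
The first inequality is trivial for $k=0$ and follows from Theorem~\ref{th:classical}(iii) for $k\ge1$. The second holds because $Z^k\cap\Omega_T$ has duration at most $\min\{r_k^2,T\}$. As $0<\theta<1$, the right-hand sides form two geometric series, whose sum is at most $CT^{\theta/2}\|F\|_\Mor$. Letting $\rho\to0$ proves \eqref{eq:sup}, by Lebesgue's differentiation theorem.
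\end{proof}

\subsection{Coupled problem with nonsmooth data}

In this subsection the data $y_0=(\varphi_0,u_0)$ satisfy only
\begin{equation}\label{eq:data}
 \varphi_0\in L^\infty(\Omega),\qquad\operatorname{ess\,inf}\varphi_0>0,\qquad u_0\in W^{1,\infty}(\Omega)\cap W^{1,2}_0(\Omega).
\end{equation}
Let $K_n=[1/n,n]\times[-n,n]$ for $n\ge 2$. For $y=(\varphi,u)\in K_n$, put
\[
 a(y)=\alpha(\varphi)/Q,\qquad b(y)=\alpha(\varphi)\zeta(\varphi)/Q,\qquad h(y)=\beta(\varphi)\kappa(u)/Q,
\]
and extend these functions to $\R^2$ by composing with the nearest-point projection onto $K_n$. They are then bounded and Lipschitz, and $a$ is uniformly positive. The truncated problem for $y=(\varphi,u)$ reads
\begin{equation}\label{eq:trunc}
 \partial_tu=\nabla\cdot\bigl(a(y)\nabla u+b(y)\bigr)-h(y),\quad u(0)=u_0,\qquad
 \varphi=\varphi_0+Q\Bigl(u_0-u-\int_0^th(y)\D s\Bigr).
\end{equation}
It agrees with \eqref{eq:system} as long as $y$ takes values in $K_n$.

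\begin{prp}\label{prp:contr}
For all $n$ and $T$, problem \eqref{eq:trunc} has a unique solution $y\in L^\infty(\Omega_T)^2$ with $u\in W(T)$. It belongs to $C([0,T];L^\infty(\Omega)^2)$. If $\tilde y$ is the solution for other data $\tilde y_0$ as in \eqref{eq:data}, then
\begin{equation}\label{eq:stab}
 \|u\|_{\Cpar{0,\theta}(\overline\Omega_T)}\le C,\qquad\|y-\tilde y\|_\infty\le C\|y_0-\tilde y_0\|_\infty .
\end{equation}
Here $\theta>0$ is independent of the data, and $C$ depends on them only through a bound for $\|\nabla u_0\|_\infty$.
\end{prp}

\begin{proof}
Given $\bar y\in L^\infty(\Omega_T)^2$, define $\Phi(\bar y)=(\varphi,u)$ by \eqref{eq:trunc} with $\bar y$ in place of $y$ in the arguments of $a$, $b$ and $h$. Then $u-u_0$ solves \eqref{eq:lin} with data $(a(\bar y)\nabla u_0+b(\bar y),-h(\bar y))$, which are bounded independently of $\bar y$. By Theorem~\ref{th:classical}(iv) and \eqref{eq:grad},
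\begin{equation}\label{eq:uniform}
 \|u\|_{\Cpar{0,\theta}(\overline\Omega_T)}+\bigl\|1+|\nabla u|\bigr\|_\Mor\le C\qquad\text{for all }\bar y.
\end{equation}
In particular, $\Phi(\bar y)\in C([0,T];L^\infty(\Omega)^2)$.

Let $y_i=(\varphi_i,u_i)$, $i=1,2$, be the images of two functions $\bar y_i$. We allow different initial data, with $y_2$ belonging to $y_0$, and denote differences by $\delta$. Then $\delta u=u_1-u_2$ has initial value $\delta u_0$ and solves the equation in \eqref{eq:lin} with coefficient $a(\bar y_1)$ and data
\[
 F=\bigl(a(\bar y_1)-a(\bar y_2)\bigr)\nabla u_2+b(\bar y_1)-b(\bar y_2),\qquad g=h(\bar y_2)-h(\bar y_1).
\]
These satisfy $|F|\le C|\delta\bar y|(1+|\nabla u_2|)$ and $|g|\le C|\delta\bar y|$.

Fix $t\in(0,T]$ and $\tau\in(0,1]$. On $\Omega_t$, split $\delta u$ into three solutions: one carries the initial value, one the part of $(F,g)$ before time $t-\tau$, and one the rest. We bound the first by the maximum principle and the others by \eqref{eq:sup} and \eqref{eq:uniform}. The third vanishes until time $t-\tau$, so for it \eqref{eq:sup} applies on an interval of length at most $\tau$. Splitting the integral in \eqref{eq:trunc} at the same time, we obtain
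\[
 \|\delta y\|_{\infty,t}\le C\bigl(\|\delta y_0\|_\infty+\|\delta\bar y\|_{\infty,t-\tau}+\tau^{\theta/2}\|\delta\bar y\|_{\infty,t}\bigr),
\]
with $C$ independent of $t$ and $\tau$. For the equivalent norm $\|y\|_*=\sup_{0<t\le T}e^{-\lambda t}\|y\|_{\infty,t}$ on $L^\infty(\Omega_T)^2$, where $\lambda>0$, this implies
\[
 \|\delta y\|_*\le C\|\delta y_0\|_\infty+C\bigl(e^{-\lambda\tau}+\tau^{\theta/2}\bigr)\|\delta\bar y\|_* .
\]
Choose first $\tau$ and then $\lambda$ so that $C(e^{-\lambda\tau}+\tau^{\theta/2})\le\frac12$. Taking $\delta y_0=0$ shows that $\Phi$ is a contraction. The same inequality, applied to two fixed points, completes the proof of \eqref{eq:stab}.
\end{proof}

\begin{thm}\label{th:bounded}
Let Assumptions~\ref{ass:coeff} and \eqref{eq:data} hold. There are $\Tmax\in(0,\infty]$ and a pair $y=(\varphi,u)$ on $[0,\Tmax)$ with the following properties.
\begin{enumerate}
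\item For each $T<\Tmax$, $y$ is the unique solution of \eqref{eq:system} on $[0,T]$, and $y\in C([0,T];L^\infty(\Omega)^2)$. All data as in \eqref{eq:data} that are sufficiently close to $y_0$ in $L^\infty$ have a solution on $[0,T]$, and \eqref{eq:stab} holds.
\item If $\Tmax<\infty$, then $\limsup_{t\to\Tmax}\bigl(\|\varphi(t)\|_\infty+\|1/\varphi(t)\|_\infty\bigr)=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $y_n$ be the solution of \eqref{eq:trunc} on $[0,\infty)$, and let $T_n$ be the supremum of all $T\ge0$ such that $y_n$ takes values in $K_n$ a.e.\ on $\Omega_T$. By continuity in time, $T_n>0$ for large $n$, and $y_n$ solves \eqref{eq:system} before time $T_n$. Conversely, by \eqref{eq:ubound} any solution of \eqref{eq:system} on $[0,T]$ takes values in $K_n$ for all large $n$, and then equals $y_n$. Solutions are therefore unique, and the $y_n$ define a solution $y$ up to $\Tmax=\sup_nT_n$.

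Suppose that $T\le\Tmax$ is finite and that $y$ takes values in $K_n$ on $\Omega_T$. Then $y=y_{n+1}$ there, and its values keep a positive distance from $\partial K_{n+1}$. By \eqref{eq:stab}, the truncated solutions for nearby data also stay in $K_{n+1}$, which proves (i). By continuity in time, $T_{n+1}>T$, so $T\ne\Tmax$. Thus, if $\Tmax$ is finite, no $K_n$ contains the values of $y$ on $\Omega_{\Tmax}$. In view of \eqref{eq:ubound}, either $\varphi$ or $1/\varphi$ is then unbounded, which proves (ii).
\end{proof}

\subsection{Higher regularity}

We now impose Assumptions~\ref{ass:pw}. The only further tool is the interior estimate for a flat interface in \cite[Thm.~2.2, Rem.~2.5(i)]{Dong}. We write $Z_r^\pm=Z_r(0)\cap\{\pm x_d>0\}$.

\begin{thm}\label{th:dong}
Let $0<\nu<1$. Let $A$ be a uniformly elliptic matrix field and $F$ a vector field, both of class $\Cpar{0,\nu}$ on $Z_1^+$ and on $Z_1^-$, and let $g$ be bounded. Every weak solution of $\partial_tv-\nabla\cdot(A\nabla v)=\nabla\cdot F+g$ in $Z_1(0)$ satisfies
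\[
 \sum_\pm\|v\|_{\Cpar{1,\nu}(Z_{1/2}^\pm)}\le C\Bigl(\|v\|_{L^2(Z_1(0))}+\sum_\pm\|F\|_{\Cpar{0,\nu}(Z_1^\pm)}+\|g\|_\infty\Bigr),
\]
where $C$ depends only on $d$, $\nu$, and the ellipticity constant and H\"older norms of $A$.
\end{thm}

The next lemma carries this estimate up to the boundary and the initial time.

\begin{lem}\label{lem:schauder}
Let $0<\nu\le\gamma$, let $v$ solve \eqref{eq:lin} with $a,F\in X^\nu$, and put $N=|F|_\nu+\|g\|_\infty$. The following hold with $C$ depending only on $T$, $\Lambda$, $\nu$, a bound for $|a|_\nu$, and the partition.
\begin{enumerate}
\item If the normal component of $F(0,\cdot)$ does not jump across $\Gamma$, then $|v|_{1+\nu}\le CN$.
\item In every case, $tv\in X^{1+\nu}$ and $|v|_{1/(1+\nu)}\le CN$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\|v\|_\infty\le CN$, it suffices to work near each point of $\overline\Omega$. Near a point of $\Gamma$ or $\partial\Omega$, write this surface as $\{x_d=\omega(x')\}$ and take $x_d-\omega(x')$ as the new last coordinate. This change of variables has determinant one and preserves the piecewise H\"older classes, because $\nu\le\mu$. It replaces $a$ by a symmetric elliptic matrix $A$, and $F$ by a field, again called $F$, whose last component is $F\cdot(-\nabla\omega,1)$. At $\partial\Omega$ we then reflect in $x_d$: oddly for $v$, $g$ and for $F_i$, $A_{id}$, $A_{di}$ with $i<d$, and evenly for $F_d$ and the other entries of $A$. Near the remaining points no change is needed. In each case we obtain an equation as in Theorem~\ref{th:dong} on some $(0,T)\times B_{2r}(0)$, and $F_d(0,\cdot)$ does not jump across $\{x_d=0\}$.

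Let $G$ be $F(0,\cdot)$ times a smooth cutoff that is supported in $B_{2r}(0)$ and equals one on $B_r(0)$. Each $G_i$ is $\nu$-H\"older continuous on lines parallel to the $x_i$-axis. Let $P_s$ be the heat kernel. The function $\partial_iP_s$ and its derivatives have integral zero along such lines. In their convolutions with $G_i$ at a point $x$, we may therefore subtract on each line the value of $G_i$ at the point nearest to $x$. This yields
\[
 \|\nabla^m\,\nabla\cdot(P_s*G)\|_\infty\le CNs^{(\nu-1-m)/2},\qquad m=0,1,2.
\]
The function $V(t)=\int_0^t\nabla\cdot(P_s*G)\D s$ solves $\partial_tV-\Delta V=\nabla\cdot G$, and its $\Cpar{1,\nu}$-norm is at most $CN$. Indeed, the cases $m=0,1$ control $V$, $\nabla V$ and their time increments, and the increments of $\nabla V$ over a distance $\rho$ are at most $CN\int_0^\infty\min\{s^{\nu/2-1},\rho s^{(\nu-3)/2}\}\D s\le CN\rho^\nu$. Now
\[
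 \partial_t(v-V)-\nabla\cdot\bigl(A\nabla(v-V)\bigr)=\nabla\cdot\bigl(F-G+(A-I)\nabla V\bigr)+g .
\]
In $B_r(0)$, both $v-V$ and the field on the right vanish at $t=0$. Extend them and $g$ by zero to $t<0$, and extend $A$ by $A(0,\cdot)$. This preserves the equation and the H\"older norms. Theorem~\ref{th:dong}, rescaled to the cylinders $Z_r(t,0)$ with $0<t\le T$, gives the claim.

(ii) The function $tv$ solves \eqref{eq:lin} with data $(tF,tg+v)$, so (i) applies to it. Next, for $0<r\le1$ let $\chi(t)=\min\{t/r^2,1\}$. Split $v=v_1+v_2$ according to the data $((1-\chi)F,0)$ and $(\chi F,g)$. We have $|v_1|\le CNr$ up to time $r^2$ by Lemma~\ref{lem:morrey}, and afterwards by the maximum principle. Since $|\chi F|_\nu\le CNr^{-\nu}$ and $\chi(0)=0$, part (i) gives $|v_2|_{1+\nu}\le CNr^{-\nu}$. The values of $v$ at two points of parabolic distance $\rho\le1$ thus differ by at most $CN(r+\rho r^{-\nu})$. Take $r=\rho^{1/(1+\nu)}$.
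\end{proof}

We can now prove the main theorem. As in \cite{BBK}, for $R>\epsilon>0$ let $S_T^{\mathrm{pw}}$ be the set of $\varphi\in C([0,T];L^\infty(\Omega))$ with $|\varphi|_\gamma\le R$ and $\varphi\ge\epsilon$.

\begin{thm}\label{th:main}
Let Assumptions~\ref{ass:coeff} and \ref{ass:pw} hold, and let $\sum_j\|\varphi_0\|_{C^{0,\gamma}(\overline\Omega{}^j)}<R$ and $\inf\varphi_0>\epsilon>0$. There is $\Tmax\in(0,\infty]$ such that the following hold.
\begin{enumerate}
\item For every $T<\Tmax$, problem \eqref{eq:system} has a unique solution $(\varphi,u)$ on $[0,T]$. It satisfies $\varphi,u\in X^\gamma$ and $tu\in X^{1+\gamma}$, and $u\in X^{1+\gamma}$ if and only if the data are compatible. The solution depends continuously in $X^\gamma\times X^\gamma$ on the data, taken in the piecewise $C^{0,\gamma}\times C^{1,\gamma}$-norm. For all sufficiently small $T$, depending on $R$, $\epsilon$ and the data, we have $\varphi\in S_T^{\mathrm{pw}}$.
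\item Either $\Tmax=\infty$, or
\begin{equation}\label{eq:blowup}
 \limsup_{t\to\Tmax}\Bigl(\sum_{j=1}^M\|\varphi(t)\|_{C^{0,\gamma}(\overline\Omega{}^j)}+\|1/\varphi(t)\|_\infty\Bigr)=\infty .
\end{equation}
In the second case this remains true with $\|\varphi(t)\|_\infty$ in place of the H\"older norms.
\end{enumerate}
\end{thm}

\begin{proof}
The data satisfy \eqref{eq:data}, so existence, uniqueness and (ii) are contained in Theorem~\ref{th:bounded}. Fix $T<\Tmax$, and fix $n$ such that $y=(\varphi,u)$ and all solutions with nearby data take values in $K_n$ on $\Omega_T$. Put $H(y)=\beta(\varphi)\kappa(u)$.

\emph{Step 1: $\varphi$ is as regular as $u$.} Let $0<\nu\le\gamma$ and $u\in X^\nu$. For $x\neq x'$ in the same $\Omega^j$, write $Df(t)=(f(t,x)-f(t,x'))/|x-x'|^\nu$. For a.e.\ such pair, \eqref{eq:phi} gives
\begin{equation}\label{eq:incr}
 D\varphi(t)=D\varphi_0+QDu_0-QDu(t)-\int_0^t(p\,D\varphi+q\,Du)\D s,
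\end{equation}
where $(p,q)$ is the mean of $\nabla H$ over the segment from $y(s,x')$ to $y(s,x)$. Since $p$ and $q$ are bounded, Gr\"onwall's inequality bounds $D\varphi$. The time increments of $\varphi$ are controlled by those of $u$, because $\partial_t(\varphi+Qu)=-H(y)$ is bounded. Hence $|\varphi|_\nu\le C(1+|u|_\nu)$.

\emph{Step 2: regularity.} With $\theta$ from \eqref{eq:stab}, choose $\nu\le\min\{\theta,\gamma\}$ so small that $\gamma'=1/(1+\nu)>\gamma$. Then $u\in X^\nu$, and so $\varphi\in X^\nu$. The function $v=u-u_0$ solves \eqref{eq:lin} with
\[
 a=\alpha(\varphi)/Q\in X^\nu,\qquad F=a\bigl(\nabla u_0+\zeta(\varphi)\bigr)\in X^\nu,\qquad g=-H(y)/Q.
\]
Lemma~\ref{lem:schauder}(ii) gives $v\in X^{\gamma'}$, and thus $u\in X^{\gamma'}$. By Step 1, $\varphi$, $a$ and $F$ then belong to $X^\gamma$. Lemma~\ref{lem:schauder} with exponent $\gamma$ now gives $tu\in X^{1+\gamma}$, and $u\in X^{1+\gamma}$ for compatible data. The converse was shown in Remark~\ref{rem:compat}.

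\emph{Step 3: small times.} Since $v\in X^{\gamma'}$ and $v(0)=0$, the $X^\gamma$-norm of $v$ over $[0,\tau]$ is $O(\tau^{(\gamma'-\gamma)/2})$. Since $H(y)\in X^\gamma$, that of $\int_0^tH(y)\D s$ is $O(\tau^{1-\gamma/2})$. By \eqref{eq:phi}, the norm of $\varphi-\varphi_0$ over $[0,\tau]$ tends to zero with $\tau$. Hence $\varphi\in S_\tau^{\mathrm{pw}}$ for small $\tau$.

\emph{Step 4: continuous dependence.} Let the data $y_0^k$ converge to $y_0$. By Theorem~\ref{th:bounded}, the solutions $y^k$ exist on $[0,T]$ for large $k$ and converge uniformly to $y$. The bounds in Steps 1 and 2 are uniform in $k$. Thus $u^k$ is bounded in $X^{\gamma'}$, and by interpolation $u^k\to u$ in $X^\gamma$. As $\nabla H$ is uniformly continuous on $K_n$, we also have $(p^k,q^k)\to(p,q)$ uniformly in $s$, $x$ and $x'$. Subtract the identities \eqref{eq:incr} for $y^k$ and $y$, with $\nu=\gamma$. This gives
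\[
 |D(\varphi^k-\varphi)(t)|\le o(1)+C\int_0^t|D(\varphi^k-\varphi)|\D s
\]
uniformly in $t$, $x$ and $x'$, so $D(\varphi^k-\varphi)\to0$ uniformly. Finally, $\partial_t(\varphi^k-\varphi+Q(u^k-u))=H(y)-H(y^k)$ tends to zero uniformly, which takes care of the time increments. Hence $\varphi^k\to\varphi$ in $X^\gamma$.
\end{proof}

\begin{rem}\label{rem:lim}
In \cite[Thm.~4.6(ii)]{BBK}, \eqref{eq:blowup} is printed with $\lim$. The argument there derives a contradiction from a bound on all of $[0,\Tmax)$, so it addresses the upper limit, and we have read the statement accordingly. In the same way, regularity in the case $\Tmax=\infty$ refers to bounded time intervals. We do not know whether \eqref{eq:blowup} is a limit for all admissible coefficients. It is one whenever $H(y)$ is bounded on $\Omega_{\Tmax}$. By \eqref{eq:ubound}, this holds for instance if $\beta$ is bounded near zero and $\varphi$ stays bounded above.

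To see this, suppose that the expression in \eqref{eq:blowup} is at most $L$ at times $t_k\uparrow\Tmax$, where $L\ge1$. Since $\varphi+Qu$ is Lipschitz in time, the Arzel\`a--Ascoli theorem lets us assume that $u(t_k)$ converges uniformly. For $k>m$, apply Lemma~\ref{lem:morrey} and the maximum principle to $u-u(t_m)$, starting at time $t_k$. As long as $1/(2L)\le\varphi\le2L$ on $[t_k,t]$, this gives
\[
 \|\varphi(t)-\varphi(t_k)\|_\infty\le2Q\|u(t_k)-u(t_m)\|_\infty+C_m(\Tmax-t_k)^{1/2},
\]
where $C_m$ involves $\|\nabla u(t_m)\|_\infty$ but not $k$. The right-hand side is less than $1/(4L)$ if first $m$ and then $k$ is large. By continuity, $\varphi$ stays in $[1/(2L),2L]$ until $\Tmax$, contrary to Theorem~\ref{th:bounded}(ii).
\end{rem}

\section{Analysis of the viscous limiting case}\label{sec:viscous}

For $Q=0$, the pressure $u(t)\in W^{1,2}_0(\Omega)$ is determined at each time by the elliptic equation
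\begin{equation}\label{eq:ell}
 \nabla\cdot\alpha(\varphi)\bigl(\nabla u+\zeta(\varphi)\bigr)=\beta(\varphi)\kappa(u).
\end{equation}
Let $U_n=\{\varphi\in L^\infty(\Omega)\colon1/n\le\varphi\le n\}$. For $\varphi\in U_n$, \eqref{eq:ell} is given by a strongly monotone Lipschitz operator on $W^{1,2}_0(\Omega)$. It thus has a unique solution $\mathcal E(\varphi)$, with norm bounded in terms of $n$. We estimate it by applying the parabolic results to $t\,\mathcal E(\varphi)$.

\begin{lem}\label{lem:ell}
The map $\mathcal E\colon U_n\to L^\infty(\Omega)\cap W^{1,2}_0(\Omega)$ is bounded and Lipschitz continuous.
\end{lem}

\begin{proof}
Let $u=\mathcal E(\varphi)$. Since $\beta(\varphi)\kappa(u)$ is a bounded multiple of $u$, we may regard \eqref{eq:ell} as a linear equation with bounded coefficients and data. The global maximum bound for such equations \cite[Thm.~8.15]{GT} gives $\|u\|_\infty\le C$. Hence $tu$ solves \eqref{eq:lin} on $\Omega_2$ with bounded data. Restricting \eqref{eq:grad} to $1<t<2$ shows that $\|\nabla u\|_\Mor\le C$, where $u$ is regarded as a time-independent function on $\Omega_1$.

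Let $w=\mathcal E(\varphi_1)-\mathcal E(\varphi_2)$ and $\delta=\|\varphi_1-\varphi_2\|_\infty$. Subtracting the two equations as in Proposition~\ref{prp:contr}, we obtain
\[
 -\nabla\cdot(\alpha(\varphi_1)\nabla w)+cw=\nabla\cdot F+g,\qquad\|F\|_\Mor+\|F\|_{L^2(\Omega)}+\|g\|_\infty\le C\delta .
\]
Here $c$ is $\beta(\varphi_1)$ times a difference quotient of $\kappa$, so $0\le c\le C$. Testing with $w$ gives $\|w\|_{W^{1,2}(\Omega)}\le C\delta$. On $\Omega_1$, write $tw=v_1+v_2$, where $v_1$ and $v_2$ solve \eqref{eq:lin} with data $(tF,tg)$ and $(0,(1-tc)w)$. By \eqref{eq:sup}, $\|v_1\|_\infty\le C\delta$. By Theorem~\ref{th:classical}, $v_2(t)$ has $C^{0,\theta}$-norm at most $C\|w\|_\infty$ and $L^2$-norm at most $C\delta$. Interpolation gives $\|v_2\|_\infty\le\frac12\|w\|_\infty+C\delta$, and therefore $\|w\|_\infty\le C\delta$.
\end{proof}

\begin{thm}\label{th:viscous}
Let Assumptions~\ref{ass:coeff} hold, and let $\varphi_0\in L^\infty(\Omega)$ with $\operatorname{ess\,inf}\varphi_0>0$. Problem \eqref{eq:model} with $Q=0$ has a unique maximal solution
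\[
 (\varphi,u)\in C^1([0,\Tmax);L^\infty(\Omega))\times C([0,\Tmax);W^{1,2}_0(\Omega))
\]
with $\varphi(0)=\varphi_0$ and each $\varphi(t)$ uniformly positive. On compact time intervals it depends locally Lipschitz continuously on $\varphi_0$. If $\Tmax<\infty$, then $\|\varphi(t)\|_\infty+\|1/\varphi(t)\|_\infty\to\infty$ as $t\to\Tmax$.
\end{thm}

\begin{proof}
The problem is the ordinary differential equation $\partial_t\varphi=-\beta(\varphi)\kappa(\mathcal E(\varphi))$ on the open subset $\bigcup_nU_n$ of $L^\infty(\Omega)$. By Lemma~\ref{lem:ell}, its right-hand side is bounded and Lipschitz on each $U_n$. The Picard--Lindel\"of theorem therefore applies, and for data in $U_n$ it gives an existence time that depends only on $n$. All assertions follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASWY}
D.~M. Ambrose, G.~Simpson, J.~D. Wright, and D.~G. Yang.
Existence theory for magma equations in dimension two and higher.
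\emph{Nonlinearity}, 31:4724--4745, 2018.

\bibitem{Auscher}
P.~Auscher.
Regularity theorems and heat kernel for elliptic operators.
\emph{J. London Math. Soc. (2)}, 54:284--296, 1996.

\bibitem{BB}
M.~Bachmayr and S.~Boisser\'ee.
An adaptive space-time method for nonlinear poroviscoelastic flows with discontinuous porosities.
arXiv:2409.13420.

\bibitem{BBK}
M.~Bachmayr, S.~Boisser\'ee, and L.~M. Kreusser.
Analysis of nonlinear poroviscoelastic flows with discontinuous porosities.
\emph{Nonlinearity}, 36:7025--7064, 2023. Corrigendum: \emph{Nonlinearity}, 39:049501, 2026. arXiv:2302.12166.

\bibitem{Bielecki}
A.~Bielecki.
Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires.
\emph{Bull. Acad. Polon. Sci. Cl. III}, 4:261--264, 1956.

\bibitem{CP}
J.~A.~D. Connolly and Y.~Y. Podladchikov.
Compaction-driven fluid flow in viscoelastic rock.
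\emph{Geodinamica Acta}, 11:55--84, 1998.

\bibitem{Dong}
H.~Dong.
Gradient estimates for parabolic and elliptic systems from linear laminates.
\emph{Arch. Ration. Mech. Anal.}, 205:119--149, 2012. Statements are numbered as in arXiv:1201.5146.

\bibitem{DX}
H.~Dong and L.~Xu.
Gradient estimates for divergence form parabolic systems from composite materials.
\emph{Calc. Var. Partial Differential Equations}, 60, 2021. arXiv:2005.08157.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic Partial Differential Equations of Second Order}.
Springer, 2001.

\bibitem{Gri}
J.~A. Griepentrog.
Maximal regularity for nonsmooth parabolic problems in Sobolev--Morrey spaces.
\emph{Adv. Differential Equations}, 12:1031--1078, 2007.

\bibitem{GR}
J.~A. Griepentrog and L.~Recke.
Local existence, uniqueness and smooth dependence for nonsmooth quasilinear parabolic problems.
\emph{J. Evol. Equ.}, 10:341--375, 2010.

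\bibitem{LSU}
O.~A. Lady\v{z}enskaja, V.~A. Solonnikov, and N.~N. Ural'ceva.
\emph{Linear and Quasi-linear Equations of Parabolic Type}.
American Mathematical Society, 1968.

\bibitem{McKenzie}
D.~McKenzie.
The generation and compaction of partially molten rock.
\emph{J. Petrol.}, 25:713--765, 1984.

\bibitem{Moser}
J.~Moser.
A Harnack inequality for parabolic differential equations.
\emph{Comm. Pure Appl. Math.}, 17:101--134, 1964.

\bibitem{SSW}
G.~Simpson, M.~Spiegelman, and M.~I. Weinstein.
Degenerate dispersive equations arising in the study of magma dynamics.
\emph{Nonlinearity}, 20:21--49, 2007.

\end{thebibliography}

\end{document}
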